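# Algebraic Chiral Solutions to Generalized Burgers-Huxley Equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study travelling waves of generalized Burgers-Huxley equations that obey a polynomial equation of first order. For the equation with convection $u^nu_x$ and reaction $u(1-u^n)(u^n-\gamma)$ we prove that, apart from one integrable case, the first order equation has degree at most three in the derivative. The bound is attained for every $n$. It includes all resonant values of the parameters, which the known bound excludes. It also holds for arbitrary polynomial nonlinearities of the same degrees, outside an explicit finite set of resonances. For the Burgers-Huxley equation itself we list all algebraic fronts. Besides the usual kinks there are, up to reflection, one family of degree two and three isolated fronts of degree three.

## 1 Introduction

Travelling waves $u=u(y)$, $y=x-ct$, of the equation

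$$u_t+\frac{dg}{du}\,u_x-\nu\,u_{xx}=f(u) \tag{1}$$

can sometimes be found from an equation of first order. Bazeia [1] showed that for $f=Bg$ every solution of $\nu\,du/dy=g(u)$ is a wave with $c=-\nu B$. He called such waves chiral, since the parameters fix the velocity and its sign. This gives a sufficient condition only. It does not apply to the Burgers-Huxley equation itself, which is the case $n=1$ of

$$u_t+A\,u^nu_x-\nu\,u_{xx}=B\,u(1-u^n)(u^n-\gamma). \tag{2}$$

Kinks of (2) with $du/dy$ polynomial in $u$ were found by Wang, Zhu and Lu [2].

Gasull and Giacomini [3] call a wave *algebraic* if it obeys some polynomial equation $F(u,du/dy)=0$, and they found all algebraic fronts of the Fisher equation. We take $F$ irreducible and call its degree in $du/dy$ the *degree* of the wave. The difficulty is to bound this degree. Equivalently, one must bound the degree of invariant algebraic curves of a Liénard system. Such curves were studied by Żołądek [4] and, for a cubic force with linear damping, in [5]. Those belonging to the modified Burgers-Huxley equation of [1] were found by Demina [6].

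Equation (2) belongs to the borderline class $\deg f=2\deg g-1$. For this class Demina proved that the degree is at most two when the Fuchs indices at infinity are not positive rationals; see [7] and Theorem 4.3 of [8]. For (2) this excludes the dense set of *resonant* parameters, at which $\sqrt{1+4(n+1)\nu B/A^2}$ is rational. For these parameters there is a criterion in terms of Puiseux series [7] but, to our knowledge, no bound and no classification.

In this paper we settle the resonant case of (2). Throughout, the parameters are real, $\nu>0$, $B>0$, $A\ne0$, and $n$ is a positive integer. We prove the following.

*Every algebraic wave of (2) has degree at most three, unless $(\gamma,c)$ equals $\left(\frac1{n+1},\frac A{n+1}\right)$ or $(n+1,A)$, or $n=1$ and $(\gamma,c)=(-1,0)$. Fronts of degree three exist for every $n$.*

The excluded cases are integrable, and no bound independent of $A$ holds for them. The factorization at infinity that we use is Demina's [6–8]. To it we add the study of the central moments of the roots, together with an inequality of Davenport [9].

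Sec. 2 develops these tools. Sec. 3 proves the bound for general polynomials $f$ and $g$, apart from finitely many resonances. Sec. 4 treats the remaining resonances for (2), and Sec. 5 gives the explicit solutions, with the complete list for $n=1$. Sec. 6 contains comments.

## 2 First Order Equations

Let $g=g_0u^M+\cdots$ and $f=-f_0u^{2M-1}+\cdots$ be real polynomials, with $M\ge2$, $g_0\neq0$ and $f_0>0$. Put

$$s=\left(1+\frac{4\nu f_0}{Mg_0^2}\right)^{-1/2},\qquad a=\frac{1+s}2,\qquad b=\frac{1-s}2, \tag{3}$$

so that $0<b<\frac12<a<1$. Let $p=(s\nu/g_0)\,du/dy$, and let a prime denote $d/du$. The travelling wave equation becomes

$$pp'=Tp-R, \tag{4}$$

where

$$T=\frac{s(g'-c)}{g_0}=Msu^{M-1}+\cdots,\qquad R=\frac{s^2\nu f}{g_0^2}=-Mab\,u^{2M-1}+\cdots.$$

### 2.1 Reductions

Let $X=p\,\partial_u+(Tp-R)\,\partial_p$. A nonzero $F\in\mathbb C[u,p]$ is *invariant* if $XF=KF$ for a polynomial $K$, called its cofactor. We call an irreducible invariant polynomial a *reduction*. If an irreducible $F$ vanishes along a nonconstant wave, so does $XF$, and hence $F$ is a reduction.

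Comparing top powers of $p$ shows that $K=K(u)$ and that $F$ may be taken monic in $p$. Let $N$ be its degree in $p$. Its $N$ roots are Puiseux series at $u=\infty$, and they solve (4). By dominant balance each root begins with $au^M$ or with $-bu^M$. We speak of the first and second *cluster* of roots, and call their sizes $(N_1,N_2)$ the *type* of $F$.

There are unique polynomials $P_1=au^M+\cdots$ and $P_2=-bu^M+\cdots$ such that

$$\rho_i=P_iL_i-R,\qquad\text{where}\quad L_i=T-P_i',$$

has degree at most $M-2$. Their coefficients are found successively. Note that $L_1\sim-Mbu^{M-1}$ and $L_2\sim Mau^{M-1}$. For a root in cluster $i$, the difference $\xi=p-P_i$ obeys

$$(P_i+\xi)\xi'=L_i\xi+\rho_i. \tag{5}$$

A leading term $u^\mu$ of $\xi$ with $0\le\mu<M$ cannot cancel in (5), so $\xi\to0$. The sum of the roots is a polynomial, and $K$ is the sum of $T-p'$ over the roots. Therefore

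$$\sum\xi=0,\qquad K=N_1L_1+N_2L_2. \tag{6}$$

### 2.2 Uniqueness

Put $V=P_1-P_2$. The *Chiellini case* [10] is

$$T=sV',\qquad R=-ab\,VV'. \tag{7}$$

Here $(p-aV)^a(p+bV)^b$ is a first integral. For rational $a$ all waves are then algebraic. Their degree is unbounded as $a$ varies, because $p-aV$ behaves as $u^{-Mb/a}$ on a general level curve. For (2), condition (7) gives exactly the cases excluded in Sec. 1. We exclude it from now on.

*A monic invariant polynomial is determined by its type.*

To see this, suppose that $F\ne\tilde F$ have the same type. Then $F-\tilde F$ is invariant, with the same cofactor and lower degree. By (6), the types of $F$ and $F-\tilde F$ differ by $\delta\,(a,b)$ with $\delta>0$, and $aL_1+bL_2=0$. Hence $L_1=-bV'$ and $L_2=aV'$, and

$$\rho_2-\rho_1=(bP_1+aP_2)V'.$$

Comparing degrees gives $P_1=aV$, $P_2=-bV$ and $\rho_1=\rho_2=\rho$.

Let $Z$ be the sum of $\xi$ over the first cluster of $F$, minus the same sum for $F-\tilde F$. For the second cluster the corresponding quantity is $-Z$. Summing (5), and using $\xi\xi'=o(1/u)$, we get

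$$aVZ'+bV'Z=a\delta\rho+o(1/u),\qquad bVZ'+aV'Z=b\delta\rho+o(1/u).$$

Since $a\ne b$, it follows that $Z=o(u^{-M})$, and then that $\rho=0$. This is the excluded case (7).

By unique factorization, a reduction whose type is a rational combination of the types of invariant polynomials $H_1,H_2$ must divide $H_1H_2$. In particular, if $\rho_1=\rho_2=0$ then $p-P_1$ and $p-P_2$ are the only reductions. Also, every reduction is real, and is preserved by every symmetry of (4) that preserves types.

### 2.3 Moments

Let $F$ be a reduction with $N\geq2$. Both clusters are nonempty. Otherwise the symmetric functions of the $\xi$ would be polynomials tending to zero, and $F$ would be $(p-P_i)^N$. Put $\theta=N_2/N$ and $\bar\theta=1-\theta$.

Two roots satisfy $(p-\tilde p)'=R\,(p-\tilde p)/(p\tilde p)$. Their difference therefore has degree $-Mb/a$ within the first cluster and $-Ma/b$ within the second. The discriminant of $F$ has nonnegative degree, which means that

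$$(aN_2-bN_1)^2\le b^2N_1+a^2N_2.$$

If $N_2>N_1$ this implies $(N_2-N_1)^2<N_1+N_2$, which fails for $N_2\ge2N_1+1$. Thus

$$0<\theta\le\tfrac23. \tag{8}$$

Take any finite set of solutions of (4), with mean $Y$ and central moments $v_r=\langle(p-Y)^r\rangle$. Averaging (4) against powers of $p-Y$ gives

$$YY'+\tfrac12v_2'=TY-R, \tag{9}$$

$$\frac{v_{r+1}'}{r+1}+\frac{Yv_r'}{r}=(T-Y')v_r+\frac12v_2'v_{r-1},\qquad r\ge2. \tag{10}$$

We write $Y_1,v_r$ for the first cluster, $Y_2,\tilde v_r$ for the second, and $P,m_r$ for all the roots. The cluster quantities are Laurent series in $1/u$. The quantities $P$ and $m_r$ are polynomials, and $K=NL$ with $L=T-P'$.

Put $\eta=p-P$, so that $X\eta=L\eta+m_2'/2$. Substitution of (10) for $r=2,3$ gives two criteria:

- If $m_3'=0$, then $\eta^2-m_2$ is invariant with cofactor $2L$.
- If $m_4'=3m_2m_2'$, then $\eta^3-\frac32m_2\eta-m_3$ is invariant with cofactor $3L$.

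By (6) these polynomials have types proportional to that of $F$. Hence $N\le2$ in the first case and $N\le3$ in the second.

### 2.4 Other properties

For an expression that is homogeneous of degree $r$ in the roots, we define its *order* as $rM$ minus its degree in $u$. The order of $v_r$ is at least $rM/a$.

Let $k_1$ be the least order among the $v_r$, and let $l_1\geq2$ be the largest $r$ that attains it. Define $k_2,l_2$ likewise, and put $k_i=\infty$ if $N_i=1$. The leading terms of (10) with $r=l_i$ give

$$k_1=\frac{l_1M}{a},\qquad k_2=\frac{l_2M}{b}>4M. \tag{11}$$

These numbers are integers when finite. The same argument applies to the $v_r$ with $r>l_1$. Their least order is either at least $2k_1$, or equal to $l'M/a$ for an integer $l'$ with $l_1<l'<2l_1$. If $l_1=3$, then (10) with $r=2$ shows that $v_2$ also has order $k_1$.

Put $W=Y_1-Y_2\sim u^M$. Expanding the moments about the cluster means, we find

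$$m_2=\theta\bar\theta W^2+\bar\theta v_2+\theta\tilde v_2,\qquad m_3=\theta\bar\theta(2\theta-1)W^3+\cdots, \tag{12}$$

where the omitted terms have order at least $\min(k_1,k_2)$. With $\chi=(2\theta-1)^2/(\theta\bar\theta)$, the polynomial $Q=m_4-(1+\chi)m_2^2$ is

$$\begin{aligned}Q={}&\bar\theta\left[(6\theta-2)W^2v_2+4\theta Wv_3+v_4\right]+\theta\left[(6\bar\theta-2)W^2\tilde v_2-4\bar\theta W\tilde v_3+\tilde v_4\right]\\&-(1+\chi)(\bar\theta v_2+\theta\tilde v_2)^2.\end{aligned} \tag{13}$$

If $Q$ is constant and $\theta$ is $1/3$ or $2/3$, then $\chi=1/2$ and the second criterion gives $N\le3$.

## 3 Equations with Polynomial Nonlinearities

Let $F$ be a reduction with $N\ge3$, and suppose that $k_1\ge4M$. Then $Q$ is constant by (13). Also $\theta\ne1/2$, since otherwise $m_3=0$ and $N\le2$.

The polynomial $E=m_3^2-\chi m_2^3$ is not zero. If it were, we would have $m_2=\theta\bar\theta V_0^2$ and $m_3=\theta\bar\theta(2\theta-1)V_0^3$ for a polynomial $V_0\sim u^M$. Equations (9) and (10) with $r=2$ would then say that $P+\theta V_0$ and $P-\bar\theta V_0$ solve (4). This would give $\rho_1=\rho_2=0$ and $N=1$.

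Davenport's inequality [9] states that nonconstant complex polynomials with $\varphi^3\neq\psi^2$ satisfy $\deg(\varphi^3-\psi^2)\ge\frac12\deg\varphi+1$. The order $j$ of $E$ therefore obeys

$$4M\le\min(k_1,k_2)\le j<5M.$$

Since $Q'=0$, equations (10) for $r=2,3$ read

$$\tfrac13m_3'+\tfrac12Pm_2'=Lm_2,\qquad \tfrac12\chi m_2m_2'+\tfrac13Pm_3'=Lm_3.$$

Eliminating $L$ gives $\chi m_2^2E'=Pm_3^3\,(E/m_3^2)'$. Since $P\sim(a-\theta)u^M$, the leading terms give $(6M-j)(2\theta-1)=j(\theta-a)$, that is,

$$s=(2\theta-1)\left(3-\frac{12M}{j}\right). \tag{14}$$

The last factor lies in $[0,3/5)$, so (8) yields $s<1/5$ and $a<3/5$.

If $k_1$ is finite then $l_1\ge4a>2$, and hence $k_1\ge3M/a>5M$. It follows that $k_2<5M$, and (11) gives $l_2=2$. The only contribution to (13) of order $k_2$ is then $\theta(6\bar\theta-2)W^2\tilde v_2$. It has negative degree, so its coefficient vanishes. Thus $\theta=2/3$ and $N=3$.

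If instead $k_1<4M$, then $l_1$ is $2$ or $3$ by (11). We have proved the following.

*Outside the Chiellini case, every algebraic wave of (1), with $f$ and $g$ as in Sec. 2, has degree at most three, except possibly when*

$$a=\frac{2M}{k_1}\quad\text{or}\quad a=\frac{3M}{k_1}\qquad\text{for an integer }k_1<4M. \tag{15}$$

This leaves at most $3M-2$ values of $\nu f_0/g_0^2$, whatever the lower coefficients and the velocity.

## 4 Generalized Burgers-Huxley Equations

We now remove the restriction (15) for equation (2), where $M=n+1$. Let $F$ be a reduction with $N\ge3$, and put $\epsilon=1/n$.

### 4.1 Expansions

Equation (4) is unchanged when $u$ and $p$ are multiplied by the same $n$th root of unity. By Sec. 2.2, each $r$th moment is therefore $u^r$ times a Laurent series in $u^{-n}$, and all orders are multiples of $n$.

The conditions $L_2-L_1=V'$ and $\deg(P_1L_1-P_2L_2)\le M-2$ give the following normal forms, with real $d$ and $\sigma$. For $n=1$ we translate $u$ so that $V=u^2+d$, and then

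$$P_1=aV+\sigma u,\quad P_2=-bV+\sigma u,\quad L_1=2\sigma-bV',\quad L_2=2\sigma+aV'. \tag{16}$$

For $n\ge2$ we remove the factor $u^r$ from each expression of degree $r$ in the roots, so that $V=u^n+d$. We also divide $T,L_i$ by $n$ and $R,\rho_i$ by $nu$. Equations (9) and (10) keep their form if the prime on such an expression means $(V-d)\,d/dV+r\epsilon$. Then

$$P_1=aV+\sigma,\quad P_2=-bV+\sigma,\quad L_1=(1+\epsilon)\sigma-bV',\quad L_2=(1+\epsilon)\sigma+aV'. \tag{17}$$

We expand in $1/u$ for $n=1$ and in $1/V$ for $n\ge2$. Let $z$ be the first coefficient of $W-V$, and put $\beta=\theta z$ and $h=\bar\theta z$. By (6), $Y_1-P_1=\theta(W-V)$ and $Y_2-P_2=-\bar\theta(W-V)$. The constant terms of (9), together with the normal forms, give

$$\begin{aligned}&\rho_1=(2b-a)\beta,&&\rho_2=(2a-b)h,&&\rho_1-\rho_2=2\sigma d&&(n=1),\\&\rho_1=(\epsilon-s)\beta,&&\rho_2=(\epsilon+s)h,&&\rho_1-\rho_2=\sigma d&&(n\ge2).\end{aligned} \tag{18}$$

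The $\rho_i$ do not both vanish. Hence $z$, $\beta$ and $h$ are real, nonzero and of the same sign.

Write $W=V+z\zeta$, where $\zeta$ has coefficients $\zeta_1=1,\zeta_2,\dots$. At orders below $k_2$, equations (9) and (12) say that

$$(P_2-h\zeta)\zeta'-L_2\zeta=\text{constant},\qquad v_2=-2\beta\left\{V\zeta+\tfrac12z\zeta^2\right\}_-. \tag{19}$$

The braces keep the negative powers of $u$, counted with the removed factor restored. We denote the coefficients of $-v_2/(2\beta)$ by $\omega_1,\omega_2,\dots$. The first steps of (19) give

$$(2a-3b)\,s\,\omega_1=2(3\sigma^2+s^2d)\quad(n=1),\qquad(\epsilon+a-2b)\zeta_2=sd-2\sigma\quad(n\ge2), \tag{20}$$

and $\omega_1=\zeta_2$ for $n\ge3$.

Now suppose that $k_1<4M$. Put $l=l_1$ and $k=k_1/n$, so that $a=l(1+\epsilon)/k$. The possibilities are these.

| $n$ | $(l,k)$ |
|---|---|
| $1$ | $(2,5),\ (2,6),\ (2,7),\ (3,7)$ |
| $2$ | $(2,4),\ (2,5),\ (3,5)$ |
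| $3$ | $(2,3),\ (2,4),\ (2,5),\ (3,5)$ |
| $\ge4$ | $(2,3),\ (2,4),\ (3,4)$ |

When $l$ and $k$ are coprime, Sec. 2.4 shows that the $v_r$ with $r>l$ have order at least $2k_1$. In these cases we also have $k_2\ge2k_1$. This follows from (11) if $a\ge lb$. The other cases have $l=2$ and $(n,k)=(1,7),(2,5),(3,5)$, and there integrality gives $k_2/n\ge14,15,20$ respectively.

For coprime $l,k$ and at orders below $2k_1$, the equations (10) with $r\le l$ thus determine $v_2,\dots,v_l$ up to a common factor. At the same orders (13) requires

$$\left\{(3\theta-1)W^2v_2+2\theta Wv_3\right\}_-=0. \tag{21}$$

If $l=2$, $k$ is odd and $\theta=1/3$, then $Q$ has order at least $2k_1>4M$. In that event $Q=0$ and $N=3$.

### 4.2 Resonances with even $k$

Here $l=2$, and (18) gives $\rho_1=0$ and $\sigma d\ne0$. So $p-P_1$ is a reduction and $R=P_1L_1$. By Sec. 2.2 it suffices to exhibit an invariant polynomial $H$ of degree at most three with a root in the second cluster. Each $H$ below is checked by substitution, with the powers of $u$ restored in $p$ and $P_i$.

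For $n=1$ we have $\omega_1=0$. By (20) we may rescale to $\sigma=1/3$, $d=-3$, and then

$$H=(2p-P_1-P_2)^2-(u-1)^3(u+3).$$

For $n\ge3$ we have $\omega_1=0$, so $2\sigma=sd$, and then

$$H=(2p-P_1-P_2)^2-u^{n+2}(u^n+2d).$$

In both cases $N\le2$.

For $n=2$ we have $h=-\sigma d$, and (19) gives

$$\zeta_2=\tfrac23(d-4\sigma),\quad\zeta_3=\tfrac13(d^2-13\sigma d+48\sigma^2),\quad\zeta_4=-\tfrac43\sigma(d-4\sigma)(d-48\sigma).$$

The coefficient $\zeta_5$ drops out of the next equation, which becomes

$$(d-4\sigma)(d+12\sigma)(d-16\sigma)=0.$$

If $d=4\sigma$, the preceding $H$ applies. If $d=-12\sigma$, take $H=(2p-P_1-P_2)^2-(u^2-8\sigma)^3$. If $d=16\sigma$, rescale $u^2$ so that $d=4$, put $\xi=p-P_1$, and take

$$H=\xi^3+u(u^2+4)\xi^2+(u^2+2)\xi+7u.$$

### 4.3 Resonances with $l=2$ and odd $k$

We show in each case that $\theta=1/3$.

**Case $n=1$, $k=5$.** Here $a=4/5$. Put $\sigma=2e/5$, so that (18) reads $2z+5h=-4de$. Equation (19) gives

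$$\zeta_2=-e,\quad\zeta_3=\tfrac15(8e^2+d),\quad\zeta_4=\tfrac54h-4e^3-de,\quad\zeta_5=16e^4+\tfrac{28}5de^2+\tfrac15d^2-10he,$$

$$\omega_1=\tfrac25(4e^2+3d)\ne0,\qquad\omega_3=16e^4+\tfrac{46}5de^2+\tfrac25d^2-\tfrac{15}2he.$$

Equation (10) gives

$$\frac{\omega_2}{\omega_1}=-\frac{5e}2,\qquad\frac{\omega_3}{\omega_1}=\frac{15e^2}4-\frac d2,\qquad\frac{\omega_5}{\omega_1}=\frac{70e^4-81de^2+6d^2+95\beta e}{16}.$$

The two values of $\omega_3$ agree only if

$$15he=20e^4+11de^2+2d^2.$$

The right side is positive definite in $(e^2,d)$. Hence $he>0$ and $ze>0$, and so $de^2<0$. The coefficient of $1/u$ in $W^2v_2$ is a nonzero multiple of

$$\omega_5+2d\omega_3+2z\omega_2+(d^2-2ez)\omega_1=\tfrac1{32}\,\omega_1(69de^2-2d^2),$$

which is not zero. So (21) gives $\theta=1/3$. Then $h=-de/2$, and

$$(d+8e^2)(4d+5e^2)=0. \tag{22}$$

**Case $n=1$, $k=7$.** Here $a=4/7$. Relations (8) and (18) give $\sigma\ne0$, and $\omega_1=0$ lets us rescale to $\sigma=s$, $d=-3$. Then $W^2=u^4-6u^2+O(u)$, and (10) gives

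$$v_2\propto u^{-3}-\tfrac74u^{-4}+\tfrac{25}4u^{-5}+\cdots.$$

Since $25/4\ne6$, (21) gives $\theta=1/3$.

**Case $n=2$, $k=5$.** Here $a=3/5$. Put $S=10\sigma$. The order of $v_2$ requires $\zeta_3+z/2=d\zeta_2$. By (18) and (19) this is

$$(2\theta-1)z=(2sd+12\sigma)\zeta_2. \tag{23}$$

It follows that $6z=4d^2+5Sd-12S^2$ and $60\beta=28d^2+41Sd-84S^2$. Equation (10) gives

$$v_2\propto V^{-3}+\tfrac56(2d-S)V^{-4}+\tfrac1{72}(76d^2-245Sd+282S^2)V^{-5}+\cdots.$$

The coefficient of $1/V$ in $(V-d)^2W^2v_2$ is a nonzero multiple of $(d-2S)(4d+3S)$. Its zeros give $\theta=11/14$ and $\theta=11/15$, both excluded by (8). So (21) gives $\theta=1/3$.

**Case $n=3$, $k=5$.** Here $a=8/15$ and $2\sigma=sd$. We have $d\ne0$, since otherwise $\zeta_2=\zeta_4=0$ and $\omega_3=0$. Equation (10) gives $W^2v_2\propto V^{-1}+\frac{15}{16}dV^{-2}+\cdots$. Condition (21) allows only a multiple of $u^{-3}=V^{-1}+dV^{-2}+\cdots$. So $\theta=1/3$.

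**Case $n\ge5$, $k=3$.** For every $n\ge3$ with $k=3$, equations (20) and (10) give

$$3\epsilon\omega_1=sd-2\sigma\neq0,\quad a\omega_2=(2\epsilon d-3\sigma)\omega_1,\quad2a\omega_3=\left[6\epsilon\omega_2+\sigma d+(4\epsilon-3)\beta\right]\omega_1.$$

For $n\ne3$, comparison with $\omega_2=\zeta_3+z/2$ from (19) yields $\omega_2=(\theta-\frac12)z$. The coefficient of $1/V$ in $W^2v_2$ is then a nonzero multiple of

$$\omega_3+2z\omega_1=\frac{z\omega_1}{12a}\left[5(1+4\epsilon)-9(1-4\epsilon)(2\theta-1)\right].$$

This is not zero, by (8). For $n\ge5$ the term $u^4/V$ has negative degree, so (21) gives $\theta=1/3$.

**Cases $n=3,4$, $k=3$.** We need two more orders, and these are available because $k_2\ge15n$. Write $v_3=\tau_3V^{-3}+\tau_4V^{-4}+\cdots$. The order of $v_5$ is at least $8n$. Equations (10) with $r=2,4$ therefore show that $v_4=Cv_2^2$ below order $8n$, for some constant $C$. Whatever $C$ is, the equation with $r=3$ gives

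$$\tau_4=\left[\frac{18\epsilon\,\omega_1}{5a}+\frac{3\left[(3-4\epsilon)\,\omega_2/\omega_1-d\right]}{5(1-2\epsilon)}\right]\tau_3. \tag{24}$$

We can also obtain $\tau_3$ and $\tau_4$ by solving (19) through $\zeta_6$ and inserting $v_2$ in (10) with $r=2$. Put $\omega_2=9q\omega_1$ and $G=(3\theta-1)z$, and suppose that $G\ne0$.

For $n=4$ put $\omega_1=8\lambda/3$. Then

$$d=6\lambda-15q,\quad\sigma=\lambda-5q,\quad h=-\tfrac34(6\lambda^2-25\lambda q+75q^2),\quad\beta=h+48\lambda q,$$

and the calculation gives

$$\tau_3=\tfrac{224}3\beta\lambda G\,(2\lambda-9q),\qquad\tau_4=-48\beta\lambda G\,(210\lambda^2-2267\lambda q+5625q^2).$$

Condition (24) reads $25\tau_4=(990q-108\lambda)\tau_3$, or

$$182\lambda^2-1929\lambda q+4695q^2=0.$$

Both roots $\lambda/q$ lie between $3$ and $7$. There $h<0<\beta$, a contradiction.

For $n=3$ put $\omega_1=\lambda/3$. Then

$$d=\lambda-16q,\qquad9\sigma=2\lambda-56q,\qquad4z=G-(\lambda-16q)(\lambda-28q).$$

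The values of $\omega_3$ from (10) and from (19) agree only if

$$(896q-47\lambda)\,G=(\lambda-4q)(\lambda-112q)(5\lambda-128q).$$

Using this relation, the calculation gives

$$\tau_3=\tfrac7{24}\beta G\,(G+3\lambda^2-92\lambda q+64q^2),$$

$$\tau_4=-\frac{\beta G}{3840}\left[(1531\lambda-101248q)G+7369\lambda^3-519060\lambda^2q+9181632\lambda q^2-6479872q^3\right].$$

Condition (24) reads $20\tau_4=(1116q-27\lambda)\tau_3$, or

$$(19\lambda-38752q)G+2833\lambda^3-192468\lambda^2q+3335232\lambda q^2-2480128q^3=0.$$

Eliminating $G$ leaves

$$\lambda\,(\lambda-28q)(77\lambda^2-4428\lambda q+50464q^2)=0.$$

We have $\lambda\neq0$. The other three roots give $\theta=5/3$, $\theta\approx1.68$ and $\theta\approx-1.38$, all contrary to (8). Thus $G=0$ for $n=3$ and $n=4$.

### 4.4 Resonances with $l=3$

We show that none of these occurs.

**Case $n=1$, $k=7$.** Here $a=6/7$, and as before we rescale to $\sigma=s$, $d=-3$. Up to a common factor, (10) gives

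$$v_3=u^{-1}-\tfrac{35}6u^{-2}+\tfrac{377}{18}u^{-3}+\cdots,\qquad v_2=-\tfrac13u^{-3}+\tfrac{119}{36}u^{-4}-\tfrac{307}{18}u^{-5}+\cdots.$$

The coefficient of $1/u$ in (21) vanishes only for $\theta=271/167$, contrary to (8).

**Case $n=2$, $k=5$.** Here $a=9/10$. With $S=10\sigma$, relation (23) holds again and gives

$$24z=16d^2+5Sd-3S^2,\qquad240\beta=208d^2+89Sd-39S^2.$$

Choose the common factor so that $v_3\sim V^{-2}$. By (10), the coefficients of $1/V$ in $(V-d)^2W^2v_2$ and in $(V-d)^2Wv_3$ are

$$\frac{1042d^2+615Sd-568S^2}{2673}\qquad\text{and}\qquad\frac{13S^2-15Sd-22d^2}{54}.$$

With $\theta=\beta/z$, condition (21) becomes

$$(S-2d)(3S+16d)(259S^2+571Sd+952d^2)=0.$$

The real roots give $\theta=23/14$ and $\theta=43/30$, contrary to (8).

**Case $n=3$, $k=5$.** Here $a=4/5$, and $2\sigma=sd\ne0$ as in Sec. 4.3. Up to a common factor,

$$v_3=V^{-2}-\tfrac58dV^{-3}+\cdots,\qquad v_2=-\tfrac12V^{-3}+\tfrac{115}{128}dV^{-4}+\cdots.$$

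The expression in (21) is a multiple of $V^{-1}+dV^{-2}+\cdots$ only for $\theta=179/121$, contrary to (8).

**Case $n\ge5$, $k=4$.** Here $2\sigma=sd$, and $d\ne0$ by (18) because $s>\epsilon$. Up to a common factor,

$$v_3=V^{-1}-\frac daV^{-2}+\cdots,\qquad v_2=-\frac{2b}aV^{-2}+\frac{2d(2a+5b)}{7a^2}V^{-3}+\cdots.$$

Condition (21) gives $\theta(15b-a)=2a+5b$. Since $a>3b$, this contradicts (8).

**Case $n=4$, $k=4$.** Again $2\sigma=sd\neq0$. Rescale to $d=15$, so that (18) reads $10z+8h=-1575$. Hence $h<0$. Equations (10) and (19) give, respectively,

$$\frac{\omega_4}{\omega_2}=\frac{5292}5-\frac{144}{25}\beta,\qquad\frac{\omega_4}{\omega_2}=\frac{20700+48h}7.$$

They agree only for $h=18075/64>0$, a contradiction.

This exhausts the table, and the bound stated in Sec. 1 is proved.

## 5 Chiral Solutions

By a *front* we mean a wave with distinct finite limits as $y\to\pm\infty$.

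### 5.1 The Burgers-Huxley equation

Let $n=1$ and $0<\gamma<1$, so that $R$ has three real zeros. The outer equilibria are saddles. The equation has the reflection symmetry

$$(u,\gamma,c,y)\to(1-u,\,1-\gamma,\,A-c,\,-y). \tag{25}$$

In the Chiellini case the middle equilibrium is a centre and the first integral vanishes at the saddles, so every front has degree one. In all other cases the degree is at most three.

**Degree one.** Here $p$ is a quadratic factor of $R$. For any ordering $(e_1,e_2,e_3)$ of $0,\gamma,1$ we obtain the usual kinks,

$$\nu\frac{du}{dy}=\kappa(u-e_1)(u-e_2),\qquad2\kappa^2=A\kappa+\nu B,\qquad c=\kappa(e_1+e_2)-\frac{\nu Be_3}\kappa. \tag{26}$$

**Degree two.** These reductions are the hyperelliptic curves studied in [4]. We have $F=\eta^2-m_2$ and $Pm_2'=2Lm_2$. Every zero of the quartic $m_2$ is thus a zero of the quadratic $P$. Since $m_2$ is not a square, a real affine change of $u$ gives $m_2=u^3(u-1)/4$ and $P=su(u-1)/2$. Then

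$$T=s\left(2u-\tfrac54\right),\qquad R=\tfrac18u(4u-3)\left[s^2(u-1)-u\right].$$

The real curve misses $u=3/4$ and contains one orbit joining the other two equilibria. In the original variables, up to (25),

$$\gamma=\frac{A^2}{A^2+6\nu B},\qquad c=\frac{A(5+\gamma)}6,$$

$$\nu\frac{du}{dy}=\frac A4\left[(\gamma-u)(\gamma_1-u)-\frac1s\sqrt{(\gamma-u)^3(\gamma_1-u)}\,\right],\qquad0<u<\gamma, \tag{27}$$

where $\gamma_1=(4-\gamma)/3$.

**Degree three.** Secs. 3 and 4 leave three possibilities.

The first is $k_1\ge8$. Then $\theta=2/3$, $k_2=9$ and $b=4/9$. Relation (18) gives $\sigma d=0$, and $\omega_1=0$ gives $3\sigma^2+s^2d=0$. So $R=-2abu^3-\rho_1$, which does not have three real zeros.

The second is $(l,k)=(2,7)$. Then $z=9/4$ and

$$T=\frac{2u+3}7,\qquad R=-\frac{(2u-1)(2u-3)(12u+23)}{98},\qquad K=\frac{6-4u}7.$$

The equilibrium $u=1/2$ is a focus, which an algebraic orbit cannot approach. At a saddle on an invariant curve, the cofactor equals one eigenvalue or the sum of both [11]. Since $K(3/2)=0\ne T(3/2)$, the curve misses the saddle $u=3/2$. So there is no front.

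The third is $(l,k)=(2,5)$, which means $2A^2=9\nu B$. By (22) there are two equations, up to affine changes of $u$:

$$T=\tfrac65(u+1),\qquad R=-\tfrac4{25}(u+3)(2u-3)(u-3),$$

$$T=\tfrac65(u-7),\qquad R=-\tfrac8{25}u(u^2-3u-45).$$

By Sec. 2.2 each has at most one reduction of degree three. Both reductions exist, as substitution of the following formulas in (2) shows. The first is

$$\gamma=\frac34,\quad c=\frac A3,\quad u=\frac34+\frac{\phi^2(5-4\phi)}{12(\phi-1)^2},\quad\nu\frac{d\phi}{dy}=\frac A{36}\,\frac{\phi(2\phi^2-3)}{\phi-1}. \tag{28}$$

The second is

$$\begin{gathered}\gamma=\frac12-\frac1{2\sqrt{21}},\qquad c=A\left(\frac12+\frac{11}{6\sqrt{21}}\right),\\ u=\gamma+\frac{\phi^2(2\phi-1)}{3\sqrt{21}\,(\phi-1)^2},\qquad\nu\frac{d\phi}{dy}=\frac A{9\sqrt{21}}\,\frac{\phi(\phi^2+3\phi-3)}{1-\phi}.\end{gathered} \tag{29}$$

In both cases $u$ has degree three in $\phi$, and $p/u^2$ has different limits at $\phi=1$ and $\phi=\infty$. The parametrizations are therefore birational, and the degree is three. Fronts correspond to the intervals between consecutive zeros of $d\phi/dy$ that avoid the poles of $u$.

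Equation (28) gives one front, with $-\sqrt{3/2}<\phi<0$, joining $3/4$ and $1$. Equation (29) gives two. The interval $-(3+\sqrt{21})/2<\phi<0$ joins $0$ and $\gamma$. The interval $0<\phi<(\sqrt{21}-3)/2$ joins $1$ and $\gamma$, and this front is not monotone, since $u$ has a minimum at $\phi=(3-\sqrt5)/2$.

*Up to translation and the reflection (25), the algebraic fronts of the Burgers-Huxley equation with $0<\gamma<1$ are exactly those given by (26)–(29).* The fronts of degrees two and three all travel in the direction given by the sign of $A$.

### 5.2 Higher nonlinearities

For $n=2$ take $\nu B=2A^2$, $\gamma=6/175$ and $c=136A/175$. Substitution shows that

$$u^2=\frac{24}{175}\,\frac{(\phi-1)^2(3-\phi)}{\phi^2},\qquad\nu\frac{d\phi}{dy}=\frac{4A}{175}\,\frac{(\phi-2)(\phi-3)(8\phi-3)}\phi \tag{30}$$

solves (2). For $2<\phi<3$ it is a front joining $0$ and $\sqrt\gamma$.

For $n\ge3$ put

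$$w(\phi)=\frac{(\phi-1)^3}{\phi^2},\qquad J(\phi)=2(n-2)\phi^2-7(n+1)\phi+2(n+1).$$

The zeros of $J$ satisfy $0<\phi_-<1<\phi_+$. With $w_\pm=w(\phi_\pm)$, take

$$A^2=\frac{(n+4)^2}{2(n-2)}\,\nu B,\qquad\gamma=\frac{w_-}{w_+},\qquad c=-\frac{3(n+3)(n+6)A}{2(n+1)(n+4)\,w_+}.$$

Substitution shows that

$$u^n=\frac{w(\phi)}{w_+},\qquad\nu\frac{d\phi}{dy}=-\frac{nA}{2(n+1)(n+4)\,w_+}\,\frac{(\phi-1)J(\phi)}\phi \tag{31}$$

solves (2). For $1<\phi<\phi_+$ it is a front joining $0$ and $1$.

In (30) and (31), $\phi$ has degree three over $\mathbb C(u)$, and $p/u^{n+1}$ has different limits at $\phi=0$ and $\phi=\infty$. These fronts therefore have degree three, and the bound is attained for every $n$.

## 6 Comments and Conclusions

The first order equations used in [1,2] are linear in $du/dy$. For equation (2) we have shown how far this form can be enlarged. Outside the Chiellini case only quadratic and cubic equations can be added, and cubic ones do occur. For the Burgers-Huxley equation this gives a complete list. Any front that is an algebraic function of a single exponential is an algebraic wave, so tanh and exp-function methods cannot produce fronts outside that list.

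Several questions remain. For general polynomials $f$ and $g$ we have not treated the finitely many resonances (15). For $n\ge2$ we have bounded the degree without listing all fronts. Our arguments use $f_0>0$, which makes both clusters of roots contract at infinity, and they do not cover the opposite sign. They also do not cover the coupled equations of [1].
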